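\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\title{\bf Vainshtein screening without symmetry\\ in non-linear massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Vainshtein mechanism of ghost-free massive gravity in the
decoupling limit, for static sources of arbitrary shape. For
$\alpha_3+4\alpha_4=0$ and $\alpha\equiv1+3\alpha_3\neq0$, we prove that every
smooth, non-negative, compactly supported density produces exactly one solution
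with the appropriate asymptotics. These are flat for $\alpha>0$ and cosmological
for $\alpha<0$. The solution is always screened: the fifth force of a source of
mass $M$ nowhere exceeds $GM/(2|\alpha|^{2/3}r_V^2)$, where
$r_V=(GM/m^2)^{1/3}$. The constant is optimal, and the bound extends to discs,
filaments and systems of point masses. For $\alpha<0$, scalar fluctuations are
stable and subluminal around every smooth source, and we find the sharp size
below which no source admits an asymptotically flat solution. In the second part
of the paper we take $\alpha_3+4\alpha_4\neq0$. We show that screening with
bounded St\"uckelberg Hessian then forces the static equations to lose
ellipticity, whatever the shape of the source.
\end{abstract}

\section{Introduction}

The linear theory of a massive graviton \cite{FP} does not reduce to General
Relativity (GR) when the mass $m$ tends to zero, because the scalar polarisation
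keeps mediating a force of gravitational strength \cite{vDVZ}. Vainshtein argued
that non-linear interactions suppress this force near a source
\cite{Vainshtein}. The ghost-free theory of de Rham, Gabadadze and Tolley
\cite{dRG,dRGT,HR}, reviewed recently in \cite{review}, gave a consistent setting
in which to test the idea.

Koyama, Niz and Tasinato \cite{KNT} carried out this test for a point mass, in
the weak field limit. The outcome depends on two combinations of the couplings,
\be
\alpha=1+3\alpha_3,\qquad \beta=\alpha_3+4\alpha_4 .
\ee
They found that GR is recovered inside the radius $r_V=(GM/m^2)^{1/3}$ when
$\beta=0$ and $\alpha\neq0$, and on one branch of solutions when $\beta>0$. The
matching to large distances was classified in \cite{CP,SNKT}. Berezhiani,
Chkareuli and Gabadadze \cite{BCG} showed that for $\beta=0$ and $\alpha<0$ the
screened solution joins a cosmological background, and that its scalar
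fluctuations are stable and subluminal. (Their $\alpha$ has the opposite sign to
ours.) The screened solutions with $\beta\neq0$ were found to be unstable
\cite{mixed}. This left the branch of \cite{BCG} as the only viable one in the
scalar-tensor sector.

All these results assume spherical symmetry, which makes the scalar equation
algebraic. The assumption matters, since there is no superposition principle and
screening depends on shape: it is weaker for cylinders and absent for planes
\cite{BBD}. Less symmetric Galileon configurations have been studied by
perturbation theory \cite{ACT,PPNV} and by numerical methods
\cite{HHKS,Kuntz,GGTT}. For the cubic Galileon, Nicolis and Rattazzi \cite{NR}
showed by continuity that positive sources of any shape keep a solution on the
stable branch, provided that it exists. For the equations of massive gravity, we
know of no earlier proof that a general source has a static solution, that the
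solution is unique, or that it is screened.

In this work we prove all three statements on the line $\beta=0$,
$\alpha\neq0$. Our main result is that the fifth force produced by any static
distribution of total mass $M$ obeys, at every point of space,
\be\label{main}
|\mathbf g_5|\;\le\;\frac{1}{2|\alpha|^{2/3}}\,\frac{GM}{r_V^2}\,.
\ee
The right hand side is the leading correction computed in \cite{KNT} for a point
mass. Thus the first term of that expansion is an exact bound for all shapes,
inside and outside matter, and it cannot be improved. We also extend the
stability result of \cite{BCG} to arbitrary sources, and show that the
obstruction found in \cite{mixed} for $\beta\neq0$ survives without symmetry.

The key step is to recognise the static scalar equation as a sum Hessian
equation, of the kind studied in \cite{LRW,LiuRen}. This gives access to the
convexity theory of G\aa rding and of Caffarelli, Nirenberg and Spruck
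\cite{Garding,CNS}. The closest mathematical result that we know is due to Jin,
Tu and Xiong \cite{JTX}. They proved that an isolated singularity is extremal for
the uniform distance between a solution of the Monge--Amp\`ere equation and a
quadratic polynomial. Our bound on the scalar potential is an analogue of theirs
for a different operator.

Section \ref{sec:eq} derives the static equations without symmetry. Section
\ref{sec:main} treats $\beta=0$, and Section \ref{sec:beta} treats
$\beta\neq0$. Section \ref{sec:disc} discusses the scope of the results. The
existence proof and the extension to singular sources are given in two
Appendices.

\section{Static fields in non-linear massive gravity}\label{sec:eq}

With the normalisation of \cite{KNT} and no bare cosmological constant, the
Lagrangian is
\be
{\cal L}=\frac{M_{pl}^2}{2}\sqrt{-g}\,\big(R+m^2W\big),\qquad
W=2e_2(\cK)+6\alpha_3e_3(\cK)+24\alpha_4e_4(\cK).
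\ee
Here $\cK=\I-\sqrt{g^{-1}\partial\phi^a\partial\phi^b\eta_{ab}}$, and $e_n$ is
the $n$th elementary symmetric polynomial of the eigenvalues. For a $d\times d$
matrix $H$ we define $X_0=\I$ and $X_n=e_n\I-X_{n-1}H$. These matrices satisfy
\be\label{newton}
X_n=\frac{\partial e_{n+1}}{\partial H},\qquad \tr X_n=(d-n)e_n,\qquad
\tr(X_nH)=(n+1)e_{n+1},\qquad X_d=0 .
\ee
They are divergence free when $H$ is a Hessian. In three dimensions $X_2$ is the
cofactor matrix $\cof H$. The mass term contributes $m^2{\cal X}^\mu{}_\nu$ to
the right hand side of the Einstein equations, where
\be
{\cal X}=\tfrac12\big[W\,\I+W'(\cK)(\I-\cK)\big]
=X_1(\cK)+\alpha X_2(\cK)+3\beta X_3(\cK).
\ee

We work in the same approximation as \cite{KNT}, namely the decoupling limit
\cite{dRG}. We write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and
$\phi^a=x^a+\partial^a\chi$. The mass term is kept to first order in
$h_{\mu\nu}$ and to all orders in $H^\mu{}_\nu=\partial^\mu\partial_\nu\chi$.
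Vector modes enter quadratically and can be set to zero \cite{OT}. Then $\cK=-H$,
and up to total derivatives the mass term is
$\frac12M_{pl}^2m^2h^{\mu\nu}{\cal X}_{\mu\nu}$. The linearised Einstein tensor
obeys
\be\label{einstein}
G^\mu{}_\nu=8\pi G\,T^\mu{}_\nu
+m^2\big(-X_1+\alpha X_2-3\beta X_3\big)^\mu{}_\nu ,
\ee
where $X_n=X_n(H)$. The source is static and pressureless, with
$T^0{}_0=-\mu(\mathbf x)$.

The scalar equation follows by varying $\chi$. Two integrations by parts give
\be
\delta\!\int h^{\mu\nu}(X_1)_{\mu\nu}=-\int R\,\delta\chi,\qquad
\delta\!\int h^{\mu\nu}(X_2)_{\mu\nu}=2\int G^{\mu\nu}H_{\mu\nu}\,\delta\chi .
\ee
For $\beta=0$ the equation is therefore $R+2\alpha G^{\mu\nu}H_{\mu\nu}=0$.
Eliminating the curvature with (\ref{einstein}) and (\ref{newton}), and setting
$P=-\alpha H$, we find
\be\label{gal}
\tfrac12e_1(P)+e_2(P)+e_3(P)=\frac{4\pi G\alpha\mu}{3m^2}\,\big(1+2P^0{}_0\big).
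\ee
The Einstein tensors of $\chi\eta_{\mu\nu}$ and
$\partial_\mu\chi\partial_\nu\chi$ are $X_1$ and $-X_2$. Hence (\ref{einstein})
is solved by
\be\label{metric}
h_{\mu\nu}=h^{\rm GR}_{\mu\nu}
-m^2\big(\chi\,\eta_{\mu\nu}+\alpha\,\partial_\mu\chi\,\partial_\nu\chi\big),
\ee
where $h^{\rm GR}$ is the linearised GR field of the same source. This is the
demixing found in \cite{dRG}.

Now let $\beta$ be arbitrary and let $\chi$ be static, so that $H=D^2\chi$ is a
$3\times3$ matrix. Write $h_{00}=-2\Phi$. The only non-zero component of the
four-dimensional tensor $X_3$ is $(X_3)^0{}_0=e_3$. So the coupling $\beta$ adds
$-6\beta\Phi\,e_3$ to $h^{\mu\nu}{\cal X}_{\mu\nu}$. It therefore adds
$-6\beta\cof H:D^2\Phi$ to $R+2\alpha G^{\mu\nu}H_{\mu\nu}$, where
$A:B=\tr(AB)$. Using (\ref{einstein}) and $R_{00}=\Delta\Phi$, we obtain the
closed system
\begin{align}
&\Delta\Phi=4\pi G\mu-\tfrac12m^2\,(e_1-3\beta e_3),\label{sysA}\\
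&(\I-3\beta\cof H):D^2\Phi
+m^2\big(2e_1-3\alpha e_2+3\alpha^2e_3\big)=0,\label{sysB}
\end{align}
with $e_n=e_n(H)$. The remaining Einstein equations are solved by
$h_{ij}=-2(\Phi+m^2\chi)\delta_{ij}-\alpha m^2\partial_i\chi\partial_j\chi$.

For a radial function with $\chi'=rh$ one has
\be\label{radial}
e_1=r^{-2}(r^3h)',\qquad e_2=r^{-2}(r^3h^2)',\qquad
e_3=\tfrac13r^{-2}(r^3h^3)' .
\ee
In that case (\ref{sysA}) and (\ref{sysB}) integrate once, and eliminating
$\Phi'$ gives the quintic equation for $h$ of \cite{KNT}.

\section{Vainshtein mechanism for arbitrary sources}\label{sec:main}

In this section $\beta=0$. The density $\mu\ge0$ is smooth, has total mass
$M>0$, and vanishes outside the ball $|x|\le R$. We introduce
\be
f=\frac{4\pi G|\alpha|\mu}{3m^2},\qquad a=|\alpha|^{1/3}r_V,\qquad
\text{so that}\quad\int f\,d^3x=\frac{4\pi}{3}a^3 .
\ee
We also define the odd function
\be
F(U)=\det U-\tfrac12\tr U
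\ee
on symmetric $3\times3$ matrices. For static fields, the left hand side of
(\ref{gal}) equals $F(\I+P)+\frac12$. There are three cases.

\begin{itemize}
\item {\it Case $\alpha=0$.} The system (\ref{sysA})--(\ref{sysB}) is linear,
and nothing is screened.

\item {\it Case $\alpha>0$.} We look for asymptotically flat solutions. We set
$w=1$, $\chi_{\rm bg}=0$ and $U=\I+P$.

\item {\it Case $\alpha<0$.} We look for solutions that approach the background
of \cite{BCG}. We set $w=(1+\sqrt3)/2$,
$\chi_{\rm bg}=-(1+w)|x|^2/(2|\alpha|)$ and $U=-(\I+P)$. Note that
$F(w\I)=\frac12$. Flat asymptotics are considered at the end of the section.
\end{itemize}

In the last two cases we write $\chi=\chi_{\rm bg}-v/|\alpha|$. Then
$U=w\I+D^2v$, and both problems take the form
\be\label{master}
\cE[v]\equiv F(w\I+D^2v)-F(w\I)=f,\qquad v\to0\ \text{ as }|x|\to\infty .
\ee
Explicitly, $\cE[v]=ke_1+we_2+e_3$, evaluated on $D^2v$, with $k=w^2-\frac12$.
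It is a divergence,
\be\label{div}
\cE[v]=\nabla\cdot\big[(k\I+\tfrac w2X_1+\tfrac13X_2)\nabla v\big].
\ee
By (\ref{metric}), the source adds to the Newtonian and background potentials
the term
\be\label{fifth}
\Phi_5=\frac{m^2}{2|\alpha|}\,v,\qquad\text{with fifth force}\quad
\mathbf g_5=-\nabla\Phi_5 .
\ee
Our analysis of (\ref{master}) uses only that $w>s$, where $s\equiv1/\sqrt2$.

\paragraph{Convexity and uniqueness.}
We start from the identity
\be\label{lift}
F(U)+s=e_3(Y)+s\,e_2(Y)=e_3\big(Y\oplus s\big),\qquad Y=U-s\I ,
\ee
where $Y\oplus s$ is the block diagonal $4\times4$ matrix with blocks $Y$ and
$s$. It follows by expanding $\det(Y+s\I)$ and using $s^2=\frac12$.

We need the following classical result \cite{Garding,CNS}. Among symmetric
$4\times4$ matrices, let $\Gamma$ be the connected component of $\{e_3>0\}$ that
contains the identity. Then $\Gamma$ is an open convex cone containing all
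positive definite matrices. On $\Gamma$ the function $e_3^{1/3}$ is concave, and
the matrix $X_2$ is positive definite.

Let $\cA$ be the set of $U$ for which $(U-s\I)\oplus s\in\Gamma$. By
(\ref{lift}), it has these properties:
\begin{itemize}
\item[(i)] $\cA$ is open, convex and rotation invariant, and it contains every
$U>s\I$. We have $F>-s$ on $\cA$ and $F=-s$ on its boundary.
\item[(ii)] $(F+s)^{1/3}$ is concave on $\cA$.
\item[(iii)] The matrix $A(U)\equiv\partial F/\partial U=\cof U-\frac12\I$ is
positive definite on $\cA$.
\end{itemize}
By (iii), the eigenvalues of $U\in\cA$ obey $\lambda_i\lambda_j>\frac12$ for
$i\ne j$. None of them can vanish and $\cA$ is connected, so they are positive.
It follows that
\be\label{pairs}
\lambda_i+\lambda_j>2s=\sqrt2\qquad(i\neq j).
\ee

Call $v$ {\it admissible} if $U\in\cA$ at every point. In that case
$u=w|x|^2/2+v$ is convex. Every $C^2$ solution of (\ref{master}) is admissible.
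Indeed, for $0<2\epsilon<w-s$ the function $v+\epsilon|x|^2$ has a minimum. There
$U>s\I$, so $U\in\cA$. Everywhere we have
\be\label{c0}
F(U)+s\ \ge\ c_0\equiv F(w\I)+s=(w-s)^2(w+2s)>0 .
\ee
By (i), $U$ can never reach the boundary of $\cA$. This is the continuity
argument of \cite{NR}, adapted to our equation.

For two admissible functions $v_1$ and $v_2$,
\be\label{lin}
\cE[v_1]-\cE[v_2]=\bar A:D^2(v_1-v_2),\qquad
\bar A=\int_0^1A\big(\tau U_1+(1-\tau)U_2\big)\,d\tau .
\ee
The matrix $\bar A$ is continuous and positive definite, by (i) and (iii). The
weak maximum principle then gives a {\it comparison principle}. Suppose that
$\cE[v_1]\ge\cE[v_2]$ in an open set, and that $\limsup(v_1-v_2)\le0$ on its
boundary, including infinity. Then $v_1\le v_2$ in that set. In particular,
(\ref{master}) has at most one $C^2$ solution, and comparison with zero gives
$v\le0$.

\paragraph{Existence and far field.}
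Appendix \ref{app:ex} proves that (\ref{master}) has a smooth solution, and that
$|D^jv|\le C(1+|x|)^{-1-j}$ for $j\le3$. Write the equation as
$k\Delta v=f-we_2-e_3$. The right hand side is $O(|x|^{-6})$. Its integral equals
$\int f$, because the non-linear fluxes in (\ref{div}) vanish at infinity. The
Newtonian representation of $v$ then gives
\be\label{far}
v=-\frac{a^3}{3k|x|}+O(|x|^{-2}).
\ee
Hence $\Phi_5\simeq-GM/(6k|x|)$ far away, for every shape. When $\alpha>0$ we
have $k=\frac12$, and this is the usual rescaling $G\to4G/3$.

\paragraph{The point mass is extremal.}
For $b\ge0$, let $p_b(r)$ be the non-negative root of
\be\label{cubic}
q(p)\equiv p^3+3wp^2+3kp=\frac{b^3}{r^3},\qquad\text{and let}\quad
v_b(r)=-\int_r^\infty t\,p_b(t)\,dt .
\ee
By (\ref{radial}), $\cE[v_b]=0$ for $r>0$. Since $D^2v_b\to0$ at infinity,
property (i) shows that $v_b$ is admissible for $r>0$. At large distance,
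$v_b\simeq-b^3/(3kr)$. Thus $v_a$ is the field of a point mass $M$. The slope
$v_b'=rp_b$ increases with $b$, and $p^3\le q(p)\le(p+w)^3$ gives
\be\label{slope}
b-wr\ \le\ v_b'(r)\ \le\ b .
\ee
The central value is finite. Integrating by parts and changing variable to $p$,
\be
v_b(0)=-\kappa\,b^2,\qquad \kappa=\frac12\int_0^\infty q(p)^{-2/3}\,dp .
\ee

Fix any point $x_0$, and define $b\ge0$ by $v(x_0)=-\kappa b^2$. We compare
$v(x)$ with $v_b(|x-x_0|)$ on $\R^3\setminus\{x_0\}$. The first function has
source $f\ge0$ there, and the second has none. Their difference tends to zero
both at $x_0$ and at infinity. Therefore
\be\label{touch}
v(x)\le v_b(|x-x_0|)\qquad\text{for all }x,
\ee
with equality at $x=x_0$. Letting $|x|\to\infty$ and using (\ref{far}), we find
$b\le a$. Subtracting the common value at $x_0$ in (\ref{touch}) then gives
\[
v(x)-v(x_0)\le\int_0^{|x-x_0|}v_b'\,dr\le\int_0^{|x-x_0|}v_a'\,dr .
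\]
Since $x_0$ was arbitrary, we have proved that for all $x$ and $y$
\be\label{bounds}
-\kappa a^2\le v\le0,\qquad |v(x)-v(y)|\le v_a(|x-y|)-v_a(0),\qquad
|\nabla v|\le a .
\ee
No rearrangement of the mass can make the potential deeper, or steeper, than it
is at a point mass. By (\ref{fifth}) and $m^2r_V=GM/r_V^2$, the last inequality
is (\ref{main}).

\paragraph{Independence of shape, and optimality.}
Outside the source we have
\be\label{shape}
-aR\ \le\ v(x)-v_a(|x|)\ \le\ 2aR\qquad(|x|\ge R).
\ee
By comparison, it is enough to check this on the sphere $|x|=R$. There the lower
bound follows from $v\ge v_a(0)\ge v_a(R)-aR$. For the upper bound, note that
$v\le v_a(R)$ at some point of the sphere. Otherwise we would have $v\ge v_b$ on
the sphere for some $b<a$, and hence everywhere outside it, contradicting
(\ref{far}). Since $|\nabla v|\le a$, the upper bound follows.

Convexity turns (\ref{shape}) into a bound on the force. Take $r=|x|$ with
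$4R\le r\le a$, a unit vector $e$, and $\ell=\sqrt{Rr}\le r/2$. Let
$u_a=w|x|^2/2+v_a$. Since $p_a$ decreases with $r$, we have
$D^2v_a\le p_a\I\le(2a/r)\I$ on the segment from $x$ to $x+\ell e$. Hence
\[
e\cdot\nabla u(x)\le\frac{u(x+\ell e)-u(x)}{\ell}
\le e\cdot\nabla u_a(x)+\frac\ell2\Big(w+\frac{2a}{r}\Big)+\frac{3aR}{\ell}\,.
\]
This holds for every $e$. Together with (\ref{slope}), it gives
\be\label{universal}
\Big|\nabla v-a\,\frac{x}{r}\Big|\ \le\ \Big(4+\frac w2\Big)\,a\sqrt{\frac Rr}+wr .
\ee
In the range $R\ll r\ll a$, the fifth force of any source is thus a constant
radial attraction that saturates (\ref{main}). By (\ref{shape}) and
(\ref{universal}), all the bounds (\ref{bounds}) are saturated as $R/a\to0$.

\paragraph{Fluctuations for $\alpha<0$.}
We now linearise the time-dependent equation (\ref{gal}) around the static
solution, keeping the source fixed as in \cite{BCG}. Using $P=-\I-U$ and
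(\ref{newton}), we obtain
\be\label{wave}
Z\,\partial_t^2\,\delta\chi=\partial_i\big(A^{ij}\partial_j\,\delta\chi\big),
\qquad Z=\tfrac12+e_2(U)+\tr U+2f .
\ee
Here $A=A(U)$. The normalisation is such that $Z=\frac12$ and $A=\frac12\I$ in
the Minkowski vacuum. The eigenvalues of $A$ are $\lambda_i\lambda_j-\frac12>0$,
and each is smaller than $e_2(U)$. Therefore
\be
0<A<Z\,\I
\ee
at every point. The conserved energy of $\delta\chi$ is positive, and its speed
is less than that of light in every direction. For $v=0$ and $f=0$ we get
$Z=5+3\sqrt3$ and $A=\frac12(1+\sqrt3)\I$, in agreement with \cite{BCG}.

\paragraph{Flat asymptotics for $\alpha<0$.}
It remains to ask whether a non-spherical source could avoid the cosmological
background. Suppose that $\varphi=-\alpha\chi$ is a $C^2$ static solution with
$D^j\varphi=O(|x|^{-\delta-j})$ for $j\le2$ and some $\delta>0$. The equation is
$F(\I+D^2\varphi)+\frac12=-f$. For $|x|\ge R$ we have $F=-\frac12>-s$, and
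$D^2\varphi\to0$ at infinity. So $\I+D^2\varphi\in\cA$ in this region.

Let $\bar\varphi(r)$ be the average of $\varphi$ over rotations. By (i) and
(ii), for $r\ge R$ we have $\I+D^2\bar\varphi\in\cA$ and
$F(\I+D^2\bar\varphi)\ge-\frac12$. Set $z=1+\bar\varphi'/r$. By (\ref{radial}),
the last inequality says that
\[
Q(r)=r^3\big(z^3-\tfrac32z+\tfrac12\big)
\]
is non-decreasing. Now integrate the equation for $\varphi$ over a large ball,
using (\ref{div}) with $w=1$. This gives $r^2\bar\varphi'\to-\frac23a^3$, so
$Q\to-a^3$ and $Q(R)\le-a^3$.

On the other hand, $z$ is a double eigenvalue of a matrix in $\cA$. Hence $z>s$,
and $z^3-\frac32z>-s$. We conclude that $(s-\frac12)R^3>a^3$, that is,
\be\label{size}
R^3>2(1+\sqrt2)\,|\alpha|\,r_V^3 .
\ee
This condition is sharp. When it holds, we can choose a smooth radial $f$ in the
ball, with the given mass and with $\sup f<s-\frac12$. The radial equation sets
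$z^3-\frac32z+\frac12$ equal to minus the mean of $f$ over $|x|\le r$. It has a
smooth root $z\in(s,1]$, which gives a decaying solution.

\medskip
We collect the results for $\beta=0$ and $\alpha\neq0$. {\it For every smooth,
non-negative density of compact support, there is exactly one static $C^2$ field
$\chi$ with $\chi-\chi_{\rm bg}\to0$ at infinity. It is smooth, and its
fifth-force potential and acceleration obey the optimal bounds}
\be\label{summary}
-\frac{\kappa}{2|\alpha|^{1/3}}\frac{GM}{r_V}\le\Phi_5\le0,\qquad
|\mathbf g_5|\le\frac{1}{2|\alpha|^{2/3}}\frac{GM}{r_V^2}\,.
\ee
{\it For $\alpha<0$ its scalar fluctuations are stable and subluminal, and an
asymptotically flat solution can exist only if (\ref{size}) holds.}

For $\alpha>0$, equations (\ref{metric}) and (\ref{bounds}) also give
\be
\big|h_{\mu\nu}-h^{\rm GR}_{\mu\nu}\big|\le(1+\kappa)\,\alpha^{-1/3}(GMm)^{2/3}
\ee
for every Cartesian component. The metric therefore tends to that of linearised
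GR as $m\to0$, uniformly in space and uniformly over all sources of mass $M$.
Appendix \ref{app:rough} extends the solution, and the bounds (\ref{summary}), to
singular sources.

\section{Direct coupling and loss of ellipticity}\label{sec:beta}

We now restore the coupling $\beta$. For a fixed source and $\alpha>0$, the
solution of Section \ref{sec:main} persists when $|\beta|$ is small. To see this,
subtract (\ref{sysA}) from (\ref{sysB}) and linearise at $\beta=0$. The operator
on $(\delta\Phi,\delta\chi)$ is triangular, with diagonal entries $\Delta$ and
$3m^2A:D^2$. Both are isomorphisms between the weighted spaces of Appendix
\ref{app:ex}. The implicit function theorem gives a decaying solution, which
obeys (\ref{summary}) up to corrections $O(\beta)$. The allowed range of $\beta$
and the size of the corrections depend on the source.

At fixed $\beta\neq0$, screening works differently. In the spherical solutions
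that recover GR near a point mass, $H$ stays bounded and tends to
$\pm\I/\sqrt{3\beta}$ \cite{KNT,SNKT}. These solutions have a gradient
instability \cite{mixed}. We show that giving up spherical symmetry does not
restore ellipticity.

Define $(H\times N)_{ij}=\epsilon_{ikl}\epsilon_{jmn}H_{km}N_{ln}$, so that
$\cof H=\frac12H\times H$. For a unit vector $\xi$, the determinant of the
principal symbol of (\ref{sysA})--(\ref{sysB}) is
\be\label{symbol}
\sigma(\xi)=\xi\cdot\big[m^2(2\I-3\alpha X_1+3\alpha^2X_2)
-3\beta\,H\times D^2\Phi\big]\xi
-\frac{m^2}{2}\big[1-3\beta\,\xi\cdot(\cof H)\xi\big]^2 .
\ee
The system is elliptic at a point if $\sigma$ has no zero on the unit sphere.
For $\beta=0$ we have $\sigma=3m^2\,\xi\cdot A\xi$, so the solutions of Section
\ref{sec:main} are elliptic everywhere.

Consider a smooth solution in the ball $|x|\le r$, with no symmetry. Suppose that
on the bounding sphere it reproduces the Newtonian field of a mass $M$, with
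bounded $H$:
\be\label{hyp}
|H|\le K,\qquad
\Big|D^j\Big(\Phi+\frac{GM}{|x|}\Big)\Big|\le\epsilon\,\frac{GM}{r^{j+1}}
\quad(j=1,2),\qquad r\le\epsilon\,r_V .
\ee
{\it For $\beta\neq0$ and any $K$, there is $\epsilon_0(\alpha,\beta,K)>0$ such
that if (\ref{hyp}) holds with $\epsilon\le\epsilon_0$, then the system fails to
be elliptic at some point of the sphere.}

Suppose instead that there is a sequence of solutions with $\epsilon\to0$, each
elliptic on its sphere. Equation (\ref{sysB}) says that the current
\[
J=(\I-3\beta\cof H)\nabla\Phi
+m^2\big(2\I-\tfrac32\alpha X_1+\alpha^2X_2\big)(\nabla\chi-\mathbf c)
\]
is divergence free, for any constant vector $\mathbf c$. We take for $\mathbf c$
the value of $\nabla\chi$ at one point of the sphere. Then
$|\nabla\chi-\mathbf c|\le\pi Kr$ on the sphere.

The flux of $J$ through the sphere vanishes. Dividing it by $4\pi GM$ and using
$m^2r^3/GM\le\epsilon^3$, we find that the mean of
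$1-3\beta\,n\cdot(\cof H)n$ is $O(\epsilon)$, where $n$ is the unit normal. So
for small $\epsilon$ there is a point with
$3\beta\,n\cdot(\cof H)n\ge\frac12$. We rotate the axes so that $n$ is the first
basis vector at this point, and pass to a subsequence along which $H$ converges.

Multiply (\ref{sysB}) and (\ref{symbol}) by $r^3/GM$ and take the limit. Since
$\sigma$ has a fixed sign on the unit sphere, the limiting matrix $H$ satisfies
\be\label{limit}
(\cof H)_{11}\neq0,\qquad \cof H:N=0,\qquad H\times N\ \text{is semidefinite},
\ee
where $N={\rm diag}(-2,1,1)$. After a rotation about $n$ we can write
\[
H=\begin{pmatrix}\eta&b_2&b_3\\ b_2&c_2&0\\ b_3&0&c_3\end{pmatrix},\qquad
H\times N=\begin{pmatrix}c_2+c_3&-b_2&-b_3\\ -b_2&\eta-2c_3&0\\
-b_3&0&\eta-2c_2\end{pmatrix}.
\]
The conditions (\ref{limit}) are invariant under $H\to-H$. We may therefore
assume that $H\times N\ge0$, and then label the axes so that $c_2\ge c_3$.
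Positivity on the plane spanned by $n$ and $(0,b_2,b_3)$ gives
$b_2^2+b_3^2\le(c_2+c_3)(\eta-2c_3)$. This also holds when $b_2=b_3=0$. Hence
\be
0=\cof H:N=\eta(c_2+c_3)-b_2^2-b_3^2-2c_2c_3\ \ge\ 2c_3^2 .
\ee
Thus $c_3=0$, and so $(\cof H)_{11}=c_2c_3=0$. This contradicts (\ref{limit})
and proves the claim.

\section{Discussion}\label{sec:disc}

We have removed the assumption of spherical symmetry from the weak field
analysis of \cite{KNT} on the line $\alpha_3+4\alpha_4=0$. For either sign of
$\alpha$, every source has a unique static solution, and the point mass gives the
largest possible fifth force. The weaker screening of cylinders and planes
\cite{BBD} does not conflict with this result, since those sources have infinite
mass. For $\alpha<0$, the stability and subluminality found in \cite{BCG} hold
around every smooth source.

The argument is not tied to the coefficients of massive gravity. Consider any
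static quartic Galileon equation \cite{NRT} of the form
$\gamma_1e_1+\gamma_2e_2+\gamma_3e_3=f$, with $f\ge0$, $\gamma_i>0$ and
$\gamma_1\gamma_3<\gamma_2^2$. Rescaling the field and the source brings it to
the form (\ref{master}) with some $w>s$. Existence, uniqueness and the bounds
(\ref{bounds}) therefore hold for this open set of models.

Our results have the same domain of validity as the spherical ones that they
extend: the decoupling limit, with pressureless matter and no vector modes. For
$\alpha>0$ we make no claim of stability, and dense spherical sources are known
to contain a ghost \cite{BCG}. For $\alpha<0$ our stability statement concerns
the scalar mode only. As in the spherical solutions with $\beta=0$, the matrix
$\I+H$ has negative eigenvalues deep in the Vainshtein region. Lifting these
fields to the full theory is therefore a separate problem, which we have not
addressed. For $\beta\neq0$ we have excluded elliptic screening with bounded $H$.
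We have not decided whether non-elliptic solutions exist for general sources.

\appendix

\section{Existence of smooth solutions}\label{app:ex}

We solve $\cE[v]=tf$ for $t\in[0,1]$ by the method of continuity. Let
$C^{l,1/2}_\delta$ be the usual weighted H\"older space on $\R^3$. Its elements
have $D^jv=O(|x|^{-\delta-j})$ for $j\le l$, and the H\"older seminorm of $D^lv$
on the ball of radius $|x|/2$ about $x$ is $O(|x|^{-\delta-l-1/2})$. We use
\[
\cB=C^{2,1/2}_{1/2},\qquad \cB'=C^{0,1/2}_{5/2}.
\]
The Laplacian is an isomorphism from $\cB$ to $\cB'$, with inverse given by the
Newtonian potential. The map $\cE:\cB\to\cB'$ is polynomial. Let $\cal T$ be the
set of $t$ for which a solution exists in $\cB$. It contains $t=0$. Every such
solution is admissible by Section \ref{sec:main}, and hence smooth by Schauder
theory.

\paragraph{$\cal T$ is open.}
The linearisation at a solution is $L=A:D^2$, where $A>0$ and $A-k\I\in\cB'$. Put
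$L_\tau=(1-\tau)k\Delta+\tau L$ for $0\le\tau\le1$. Since
$\Delta|x|^{-1/2}=-\frac14|x|^{-5/2}$, we have
$L_\tau|x|^{-1/2}\le-\frac k8|x|^{-5/2}$ outside some ball $B$. The maximum
principle with this barrier, followed by rescaled Schauder estimates, gives
\[
\|\zeta\|_{\cB}\le C\Big(\|L_\tau\zeta\|_{\cB'}+\sup_B|\zeta|\Big)
\]
uniformly in $\tau$. The last term can be dropped. If it could not, the
Arzel\`a--Ascoli theorem would produce a non-zero decaying solution of
$L_\tau\zeta=0$ for some $\tau$, contrary to the maximum principle. By the linear
method of continuity \cite[Theorem 5.2]{GT}, $L$ is an isomorphism. The implicit
function theorem then shows that $\cal T$ is open.

To prove that $\cal T$ is closed we need estimates that are independent of $t$.
Below, $C$ depends only on $f$ and $w$.

\paragraph{Bound on $v$.}
Choose a smooth radial function $\hat f\ge f$ of compact support. Let $p(r)\ge0$
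solve $q(p)=3r^{-3}\int_0^r\rho^2\hat f\,d\rho$, and set
$\hat v=-\int_r^\infty\rho\,p\,d\rho$. Since $q'>0$ for $p\ge0$, the function
$\hat v$ is smooth on $\R^3$. It solves $\cE[\hat v]=\hat f$ and is
$O(|x|^{-1})$. Comparison gives $\hat v\le v\le0$, so
\be\label{C0}
|v|\le C(1+|x|)^{-1}.
\ee

\paragraph{Bound on $D^2v$.}
Write the equation as $(F(U)+s)^{1/3}=\psi$, where $\psi=(c_0+tf)^{1/3}$. We
apply the Laplacian and use the concavity (ii), which gives
\be\label{sub}
A:D^2(\Delta v)\ \ge\ 3\psi^2\Delta\psi\ \ge\ -C .
\ee
Next, $A:U=3F+\tr U$ and $\tr A=e_2(U)-\frac32$. Therefore
\[
-A:D^2v=w\tr A-A:U=w\,e_2(U)-\tr U-3F-\tfrac32w .
\]
The equation bounds $F$. Let $\lambda_1$ be the largest eigenvalue of $U$.
Wherever $w\lambda_1\ge1$, inequality (\ref{pairs}) gives
\[
w\,e_2(U)-\tr U\ \ge\ (w\lambda_1-1)(\lambda_2+\lambda_3)-\lambda_1
\ \ge\ (\sqrt2\,w-1)\lambda_1-\sqrt2 .
\]
Combining this with (\ref{sub}), the function $\Theta=\Delta v-v$ satisfies
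\be
A:D^2\Theta\ \ge\ (\sqrt2\,w-1)\lambda_1-C\qquad\text{wherever }w\lambda_1\ge1 .
\ee
The coefficient of $\lambda_1$ is positive, because $w>s$.

Now $\Theta\to0$ at infinity. So either $\Theta\le0$ everywhere, or $\Theta$ has
a positive maximum. At such a maximum $A:D^2\Theta\le0$. Hence $\lambda_1\le C$
there, and $\Theta\le C$ by (\ref{C0}). In either case $\Delta v\le C$ on $\R^3$.
Since $U>0$, this bounds all second derivatives.

\paragraph{Higher derivatives and decay.}
The matrices $U(x)$ and $w\I$ all lie in the set
\[
\{U\in\cA:\ F(U)+s\ge c_0,\ \tr U\le C\},
\]
which is compact and convex. On this set the operator $(F+s)^{1/3}$ is concave
and uniformly elliptic. For such equations, the Evans--Krylov theorem
\cite[Theorem 17.14]{GT} bounds an interior H\"older norm of the Hessian in terms
of its supremum and the $C^2$ norm of the right hand side.

We apply this theorem on unit balls. For large $|x_0|$ we also apply it to
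$\rho^{-2}v(x_0+\rho y)$ on $|y|<1$, with $\rho=|x_0|/2$. This function solves
the source-free equation and has the same Hessian bound.

Two linear equations now have uniformly H\"older coefficients on these scales.
The first is $\bar A:D^2v=tf$, obtained from (\ref{lin}) with $v_2=0$. The second
is the differentiated equation $A:D^2\partial_iv=t\,\partial_if$. Schauder
estimates for these equations, together with (\ref{C0}), give
\be
|D^jv|\le C(1+|x|)^{-1-j},\qquad j\le3 .
\ee
A family with these bounds is relatively compact in $\cB$. Hence $\cal T$ is
closed, and ${\cal T}=[0,1]$.

\section{Point masses and other singular sources}\label{app:rough}

We show that the field depends continuously on the source in a weak sense. The
method is an energy estimate, of a kind familiar from stability results in
optimal transport \cite{Berman}.

Let $f_1$ and $f_2$ be smooth sources of equal mass, with solutions $v_1$ and
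$v_2$. Let $d(f_1,f_2)$ be their Wasserstein distance, namely the supremum of
$\int\zeta\,(f_2-f_1)$ over functions with $|\nabla\zeta|\le1$. The matrix
$\bar A$ in (\ref{lin}) is divergence free. We multiply (\ref{lin}) by
$y=v_1-v_2$ and integrate by parts. The boundary term vanishes by the decay
estimates, and $|\nabla y|\le2a$ by (\ref{bounds}). Therefore
\be\label{energy}
\int\nabla y\cdot\bar A\,\nabla y=\int y\,(f_2-f_1)\le2a\,d(f_1,f_2).
\ee

We also need a lower bound on $\bar A$. For distinct $i,j,l$, inequality
(\ref{pairs}) gives
\[
\lambda_i\big(\lambda_j\lambda_l-\tfrac12\big)
=F+\tfrac12(\lambda_j+\lambda_l)>F+s .
\]
By (ii) and (\ref{c0}), we have $F+s\ge c_0$ along the segment from $U_1$ to
$U_2$. Hence $A(U)\ge c_0\I/\tr U$ on this segment. Jensen's inequality then
gives $\bar A\ge c_0\I/\theta$, where $\theta=\frac12\tr(U_1+U_2)$. The divergence
theorem and (\ref{bounds}) give
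$\int_{|x|<\rho}\theta\le4\pi\rho^2(w\rho+a)$. From (\ref{energy}) and the
Cauchy--Schwarz inequality we obtain
\be\label{stab}
\Big(\int_{|x|<\rho}|\nabla v_1-\nabla v_2|\Big)^2
\le\frac{8\pi a}{c_0}\,\rho^2(w\rho+a)\,d(f_1,f_2).
\ee

Now let the source be any non-negative measure of mass $M$ and compact support.
Approximate it weakly by smooth densities of the same mass, supported in a fixed
ball $|x|\le R$. The approximations form a Cauchy sequence for $d$. By
(\ref{bounds}), their fields $v_n$ are uniformly bounded and uniformly Lipschitz.
They also decay uniformly. Indeed, if $b$ is large enough that
$v_b(R)\le-\kappa a^2$, comparison gives $v_b\le v_n\le0$ for $|x|\ge R$.

The Arzel\`a--Ascoli theorem and (\ref{stab}) show that $v_n$ converges
uniformly, and that the limit does not depend on the approximation. The limit
obeys (\ref{bounds}), with the gradient bound holding almost everywhere. Finally,
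the Hessian measures $e_j(D^2u)$ of convex functions are weakly continuous under
locally uniform convergence \cite{TW}. So the limit solves (\ref{master}) as an
identity between measures. In particular, the field of any finite system of point
masses is well defined and satisfies (\ref{main}).

\end{document}
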